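\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorA}{Corollary A}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\gl}{\lambda}

\begin{document}
\title{Demazure modules and simple modules of quantum loop algebras for non-simply laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}
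\maketitle

\begin{abstract}
For a non-simply laced simple Lie algebra $\fg$, we prove that every $\fg$-stable affine Demazure module of level one is the graded limit of an explicit simple module over the quantum loop algebra. This fails at every higher level. The proof rests on a reduction to the short roots, which extends Naoi's Demazure filtration of Weyl modules to graded limits of simple modules. We also show that the terms of Naoi's filtration come from the composition factors of a standard module, for all highest weights, exactly in type $B$.
\end{abstract}

\section{Introduction}

This article asks which finite-dimensional modules over a current algebra can be quantized. Let $\fg$ be a complex simple Lie algebra and $\fg[t]=\fg\otimes\C[t]$. The simple modules $L(m)$ of the quantum loop algebra with spectral parameters in $q^{\Z}$ are labelled by dominant monomials $m$ in variables $Y_{i,p}$. Specializing $L(m)$ at $q=1$ gives a $\fg[t]$-module $\cL(m)$, its \emph{graded limit}. It is a quotient of the Weyl module $W(\gl)$, where $\gl$ is the weight of $m$ \cite{CP01}. The $\fg$-stable Demazure modules $\D(\ell,\gl)$ of level $\ell$ are also quotients of $W(\gl)$. Identifying a graded limit with one of them is a basic way to compute the character of a simple module.

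If $\fg$ is simply laced, then $W(\gl)\cong\D(1,\gl)$ \cite{CL,FL07}. Thus $\D(1,\gl)$ is the graded limit of a generic tensor product of fundamental modules. If $\fg$ is not simply laced, $W(\gl)$ is usually larger. Naoi \cite{N12} proved that it has a filtration by Demazure modules of level one, governed by the subalgebra $\fg^{\sh}$ of type $A$ attached to the short simple roots. This leaves two questions. Are the terms of the filtration graded limits? Does the filtration reflect a composition series at the quantum level? We answer both.

From now on $\fg$ is non-simply laced, and $r\in\{2,3\}$ is the ratio of the squared root lengths. In Section~\ref{sec:typeA} we write down a monomial $m_\gl$ for each dominant weight $\gl$.

\begin{ThmA}
{\normalfont(i)} For every dominant weight $\gl$ we have $\cL(m_\gl)\cong\D(1,\gl)$.

{\normalfont(ii)} If $\ell\ge2$ and $\theta$ is the highest root, then $\D(\ell,\theta)$ is not the graded limit of any $L(m)$.
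\end{ThmA}

The monomial $m_\gl$ is a product of \emph{blocks}. With at most one exception, these belong to Kirillov--Reshetikhin modules.

\begin{CorA}
The module $L(m_\gl)$ is the tensor product of the simple modules attached to its blocks, and each of these is prime.
\end{CorA}

Theorem A comes from a more general statement. Call a dominant monomial $m$ \emph{short} if every dominant monomial below $m$ is reached using only short simple roots (see Section~\ref{sec:notation}). Let $\ol m$ be obtained from $m$ by deleting the variables at the long nodes. Let $M(m)$ be the tensor product of fundamental modules attached to $m$. A superscript $\sh$ marks objects for $\fg^{\sh}$.

\begin{ThmB}
Let $m$ be short.

{\normalfont(i)} The composition factors of $M(m)$ correspond to those of $M^{\sh}(\ol m)$ by $L(m')\mapsto L^{\sh}(\ol{m'})$, with the same multiplicities.

{\normalfont(ii)} The module $\cL(m)$ has a filtration by Demazure modules of level one if and only if $\cL^{\sh}(\ol m)$ has a filtration by Demazure modules of level $r$. In that case the terms correspond by $\D(1,\mu)\mapsto\D^{\sh}(r,\ol\mu)$, with the same multiplicities.
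\end{ThmB}

The answer to the second question depends on the type. We regard $C_2$ as $B_2$.

\begin{ThmC}
Consider the following property of a dominant weight $\gl$: there is a dominant monomial $m$ of weight $\gl$ such that the graded limit of every composition factor of $M(m)$ is a Demazure module of level one. Every $\gl$ has this property if and only if $\fg$ is of type $B_n$.
\end{ThmC}

When the property holds, comparing characters shows that these Demazure modules are exactly the terms of Naoi's filtration of $W(\gl)$.

The closest earlier work is that of Brito, Chari and Moura \cite{BCM}. They realized the level two Demazure modules in type $A$ as graded limits, using the prime modules of Hernandez and Leclerc \cite{HL}. Their theorem and the results of \cite{N12} are our main inputs. Chari, Davis and Moruzzi \cite{CDM} studied type $D$, and Naoi \cite{N13} treated minimal affinizations. In types $B_n$ and $G_2$ all our blocks are of Kirillov--Reshetikhin type, and Theorem A(i) can also be assembled from \cite{CSVW,CV,N17}. Its new cases therefore lie in types $C_n$ and $F_4$.

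The scope of these results is limited. They settle the two questions above, but they do not classify the Demazure modules of higher level that are graded limits. Nor do they resolve the larger problems on fusion products, such as the Schur positivity conjecture of \cite{CFS} in the exceptional types.

Section~\ref{sec:notation} fixes notation and proves three lemmas on monomials. Section~\ref{sec:review} recalls the results that we use. Theorem B is proved in Section~\ref{sec:short}. Section~\ref{sec:typeA} constructs $m_\gl$ and studies its restriction to $\fg^{\sh}$. Section~\ref{sec:main} proves Theorems A and C and Corollary A.

\medskip
\noindent\textbf{Index of notation}

\smallskip
\noindent Section 2: $s$, $d_i$, $\ol\gl$, $\Gamma_\gl$, $V^{[\gl]}$, $Y_{i,p}$, $A_{i,p}$, $\ol m$, $m[c]$, $h_i$.\\
Section 3: $W(\gl)$, $\D(\ell,\gl)$, $L(m)$, $M(m)$, $\cL(m)$.\\
Section 4: $E_\gl$, $\pi_\gl$.\\
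Section 5: $K_i$, $b_0$, $m_\gl$.

\section{Notation and elementary lemmas}\label{sec:notation}

The Dynkin diagram of $\fg$ is a path. Number its nodes $1,\dots,n$ along the path so that the short simple roots are $\alpha_1,\dots,\alpha_s$. Thus $s=1$ in types $B_n$ and $G_2$, $s=2$ in type $F_4$, and $s=n-1$ in type $C_n$. Put $d_i=1$ for $i\le s$ and $d_i=r$ for $i>s$.

Write $\fg=\fn_-\oplus\fh\oplus\fn_+$. We use the usual symbols $\varpi_i$, $P$, $P_+$, $Q_+$, $e_\gamma$, $f_\gamma$, and write $V(\gl)$ for the simple $\fg$-module of highest weight $\gl$.

The nodes $1,\dots,s$ define $\fg^{\sh}\cong\fsl_{s+1}$, with Cartan subalgebra $\fh^{\sh}$ and positive roots $\Delta_+^{\sh}$. Let $Q_+^{\sh}=\sum_{i\le s}\Z_{\ge0}\alpha_i$, and let $\ol\gl$ be the restriction of $\gl$ to $\fh^{\sh}$. For $\gl\in P_+$ put
\[
\Gamma_\gl=P_+\cap(\gl-Q_+^{\sh}).
\]
This set is finite, and $\mu\mapsto\ol\mu$ is injective on $\gl-Q_+^{\sh}$. If $V$ is a module with weights in $\gl-Q_+$, its \emph{truncation} is
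\[
V^{[\gl]}=\bigoplus_{\mu\in\gl-Q_+^{\sh}}V_\mu .
\]
Truncation is exact. For a $\fg[t]$-module $V$, the space $V^{[\gl]}$ is stable under $\fg^{\sh}[t]$.

We consider Laurent monomials in variables $Y_{i,p}$ with $1\le i\le n$ and $p\in\Z$, and set $Y_{0,p}=Y_{n+1,p}=1$. Define $\wt Y_{i,p}=\varpi_i$ and
\[
A_{i,p}=\begin{cases}
Y_{i,p-d_i}Y_{i,p+d_i}\,Y_{i-1,p}^{-1}Y_{i+1,p}^{-1}& (i\ne s+1),\\[2pt]
Y_{i,p-r}Y_{i,p+r}\,Y_{i+1,p}^{-1}\prod_{k=0}^{r-1}Y_{s,p-r+1+2k}^{-1}&(i=s+1).
\end{cases}
\]
The $A_{i,p}$ are multiplicatively independent, and $\wt A_{i,p}=\alpha_i$. A monomial is \emph{dominant} if all its exponents are nonnegative. We write $m'\le m$ if
\[
m'=m\prod A_{i,p}^{-v_{i,p}}\qquad\text{with all } v_{i,p}\in\Z_{\ge0},
\]
and then say that $(i,p)$ is \emph{used} if $v_{i,p}>0$.

A dominant monomial $m$ is \emph{short} if, for every dominant $m'\le m$, all used pairs $(i,p)$ have $i\le s$. Let $\ol m$ be the result of setting $Y_{i,p}=1$ for $i>s$. Let $m[c]$ be the result of replacing each $Y_{i,p}$ by $Y_{i,p+c}$.

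The next lemma is a quantitative form of the right-negativity argument of \cite{FM}.

\begin{Lem}\label{lem:chain}
Let $m'\le m$ be dominant, put $v=\sum v_{i,p}$, and suppose that $(i,p)$ is used. Then $m$ contains a variable $Y_{j,u}$ with
\[
|i-j|\le u-(p+d_i)\le 2rv,
\]
and a variable $Y_{j',u'}$ with
\[
|i-j'|\le (p-d_i)-u'\le 2rv .
\]
\end{Lem}

\begin{proof}
By the definition of $A_{j,p'}$, a variable $Y_{i,u}$ has negative exponent in it only if $|i-j|=1$ and $|u-p'|\le d_j-1$.

The factor $A_{i,p}^{-1}$ contributes $Y_{i,p+d_i}^{-1}$ to $m'$. Suppose that $Y_{i,p+d_i}$ does not occur in $m$. Since $m'$ is dominant, there is then a used pair $(j,p')$ with $|i-j|=1$ and
\[
1\le (p'+d_j)-(p+d_i)\le 2r-1.
\]
Repeat the argument with $(j,p')$. The pairs obtained are distinct, so after fewer than $v$ steps we reach a variable of $m$. Each step changes the node by one and increases $p+d_i$ by an amount between $1$ and $2r-1$. This proves the first assertion. The second follows from the symmetry $p\mapsto-p$.
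\end{proof}

Since $\wt m'$ is dominant, $v$ is at most the sum $H$ of the coefficients of $\wt m$ in the basis of simple roots. In particular, only finitely many dominant monomials lie below $m$.

Put
\[
h_i=r-1+\max\{s-i,0\}.
\]
A dominant monomial is \emph{narrow} if each of its variables $Y_{i,p}$ satisfies $|p|\le h_i$.

\begin{Lem}\label{lem:narrow}
Let $m$ be narrow and let $m'\le m$ be dominant. Every used pair $(i,p)$ satisfies $|p|+d_i\le h_i$. In particular $m$ is short.
\end{Lem}

\begin{proof}
We have $|h_i-h_j|\le|i-j|$. Lemma~\ref{lem:chain} therefore gives
\[
p+d_i\le h_j-|i-j|\le h_i,
\]
and likewise $p-d_i\ge-h_i$. For $i>s$ this is impossible, because $d_i=r$ and $h_i=r-1$.
\end{proof}

\begin{Lem}\label{lem:spread}
Let $b_1,\dots,b_k$ be narrow. There is $N$ with the following property. If $|c_j-c_l|\ge N$ for all $j\ne l$, then every dominant $m'\le m=\prod_j b_j[c_j]$ has the form $\prod_j b_j'[c_j]$, where $b_j'\le b_j$ is dominant. In particular $m$ is short.
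\end{Lem}

\begin{proof}
Put $R=h_1+2rH+r$, with $H$ as above, and take $N>2(R+r)$. By Lemma~\ref{lem:chain}, each used pair $(i,p)$ satisfies $|p-c_j|\le R$ for exactly one $j$. Multiply $b_j[c_j]$ by the factors $A_{i,p}^{-v_{i,p}}$ belonging to $j$, and call the result $b_j'[c_j]$. These monomials involve disjoint sets of variables for different $j$. Their product is dominant, so each of them is dominant. The last assertion follows from Lemma~\ref{lem:narrow}.
\end{proof}

\section{Weyl modules, Demazure modules and graded limits}\label{sec:review}

\subsection{Weyl modules and Demazure modules}

For $\gl\in P_+$, the Weyl module $W(\gl)$ is the $\fg[t]$-module generated by $v$ subject to the following relations:
\begin{enumerate}
\item[(D1)] $\fn_+[t]v=0$;
\item[(D2)] $(h\otimes t^k)v=\delta_{k0}\langle\gl,h\rangle v$ for $h\in\fh$ and $k\ge0$;
\item[(D3)] $f_{\alpha_i}^{\langle\gl,\alpha_i^\vee\rangle+1}v=0$ for all $i$.
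\end{enumerate}
Let $\Lambda_0$ be the basic weight of the untwisted affine algebra, $\delta$ its null root, and $w_0$ the longest element of the Weyl group of $\fg$. The Demazure module $\D(\ell,\gl)$ is the $\fg[t]$-module generated by an extremal vector of weight $\ell\Lambda_0+w_0\gl$ modulo $\Z\delta$ in an integrable highest weight module. It is a quotient of $W(\gl)$. All filtrations and isomorphisms below are of $\fg[t]$-modules, and $\ch$ denotes the $\fh$-character.

\begin{Prop}[\cite{N12}]\label{prop:Naoi}
Let $\gl\in P_+$.

{\normalfont(i)} The module $\D(1,\gl)$ is presented by {\normalfont(D1)--(D3)} together with
\[
\text{\normalfont(D4)}\qquad
(f_\gamma\otimes t^k)^{\max\{0,\langle\gl,\gamma^\vee\rangle-rk\}+1}v=0
\qquad(\gamma\in\Delta_+^{\sh},\ k\ge0).
\]
The generator of $\D^{\sh}(r,\ol\gl)$ also satisfies {\normalfont(D4)}.

{\normalfont(ii)} We have $\D(1,\gl)^{[\gl]}\cong\D^{\sh}(r,\ol\gl)$.

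{\normalfont(iii)} The module $W(\gl)$ has a filtration whose terms are modules $\D(1,\mu)$ with $\mu\in\Gamma_\gl$. The term $\D(1,\gl)$ occurs once.

{\normalfont(iv)} We have $\ch W(\gl)=\prod_i(\ch W(\varpi_i))^{\langle\gl,\alpha_i^\vee\rangle}$. The module $W(\varpi_i)$ has the same character as the $i$-th fundamental module of the quantum loop algebra.
\end{Prop}

In \cite{N12}, part (i) is Propositions 3.6 and 4.1, part (ii) is Lemma 4.21 and its proof, and part (iii) is Theorem 9.3. Part (iv) is contained in Theorem 9.2, Corollary 9.5 and the discussion after it. For $\fg^{\sh}$, statement (iv) also holds, and $W^{\sh}(\nu)\cong\D^{\sh}(1,\nu)$ \cite{CL}.

\subsection{Simple modules of the quantum loop algebra}

Let $U_q$ be the quantum loop algebra of $\fg$ over $\C(q)$, with $q_i=q^{d_i}$. We identify $Y_{i,p}$ with the variable $Y_{i,q^p}$ of \cite{FR}. A dominant monomial $m$ determines a finite-dimensional simple module $L(m)$ of type $1$ and highest weight $\wt m$.

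Let $M(m)$ be a tensor product of the modules $L(Y_{i,p})$, one for each variable of $m$, counted with multiplicity. Its class $[M(m)]$ in the Grothendieck ring does not depend on the order. The Drinfeld generators at the nodes $i\le s$ generate the quantum loop algebra of $\fg^{\sh}$.

\begin{Prop}\label{prop:quantum}
{\normalfont(i) (\cite{FR,FM})} The module $L(m)$ occurs once in $M(m)$. Every other composition factor is $L(m')$ for some $m'<m$.

{\normalfont(ii) (\cite{CP96,FM})} If $\wt m=\gl$, then $L(m)^{[\gl]}\cong L^{\sh}(\ol m)$. Truncation is multiplicative on classes:
\[
[(V\otimes V')^{[\gl+\gl']}]=[V^{[\gl]}]\,[V'^{[\gl']}].
\]
The same statements hold with the set of short nodes replaced by the single node $1$.

{\normalfont(iii) (\cite{C02,K,H})} For fixed $m$ and $m'$, the module $L(m)\otimes L(m'[c])$ is simple for all but finitely many $c$. A tensor product of simple modules is simple if the product of any two of its factors is simple.
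\end{Prop}

Inverting the unitriangular relation in (i), we obtain
\begin{equation}\label{eq:inverse}
[L(m)]\in[M(m)]+\sum_{m'<m}\Z\,[M(m')],
\end{equation}
where $m'$ runs over dominant monomials. Proposition~\ref{prop:Naoi}(iv) gives
\begin{equation}\label{eq:standard}
\ch M(m)=\ch W(\wt m).
\end{equation}

\subsection{Graded limits}

Let $\mathbf A=\C[q]_{(q-1)}$, and let $U_{\mathbf A}\subset U_q$ be the form with divided powers. If $v$ is a highest weight vector of $L(m)$, then $U_{\mathbf A}v$ is a lattice. Its specialization at $q=1$ is a module over $\fg\otimes\C[t^{\pm1}]$. The graded limit $\cL(m)$ is the pullback of this module to $\fg[t]$ along $t\mapsto t+1$. We do not assume beforehand that it carries a grading.

\begin{Prop}[\cite{CP01,M,N13}]\label{prop:limit}
{\normalfont(i)} The module $\cL(m)$ is a quotient of $W(\wt m)$, and $\ch\cL(m)=\ch L(m)$.

{\normalfont(ii)} Suppose that the tensor product of the highest weight vectors generates a copy of $L(m)$ in $L(m_1)\otimes\dots\otimes L(m_k)$. Then there is a homomorphism
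\[
\cL(m)\to\cL(m_1)\otimes\dots\otimes\cL(m_k)
\]
sending the generator to the tensor product of the generators.
\end{Prop}

\begin{Lem}\label{lem:trunc}
If $\wt m=\gl$, then $\cL(m)^{[\gl]}=U(\fg^{\sh}[t])v$, and this module is isomorphic to $\cL^{\sh}(\ol m)$.
\end{Lem}

\begin{proof}
The equality follows from $\cL(m)=U(\fn_-[t])v$ and the Poincar\'e--Birkhoff--Witt theorem. The lattice of $L^{\sh}(\ol m)=L(m)^{[\gl]}$ is contained in the lattice of $L(m)$. The inclusion induces a homomorphism $\cL^{\sh}(\ol m)\to\cL(m)$ with image $U(\fg^{\sh}[t])v$. Both the source and the image have dimension $\dim L(m)^{[\gl]}$.
\end{proof}

\section{Filtrations on graded limits}\label{sec:short}

Fix $\gl\in P_+$, and let $E_\gl$ be the $\Z$-span of the characters $\ch W(\mu)$ with $\mu\in\Gamma_\gl$. Define a linear map $\pi_\gl$ on the group ring of $P$ by sending $e(\mu)$ to $e(\ol\mu)$ if $\mu\in\gl-Q_+^{\sh}$, and to zero otherwise.

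\begin{Lem}\label{lem:span}
{\normalfont(i)} The map $\pi_\gl$ is injective on $E_\gl$.

{\normalfont(ii)} For $\mu\in\Gamma_\gl$ we have $\ch\D(1,\mu)\in E_\gl$ and $\pi_\gl\ch\D(1,\mu)=\ch\D^{\sh}(r,\ol\mu)$.

{\normalfont(iii)} If $m$ is short of weight $\gl$, then $\ch L(m)\in E_\gl$.
\end{Lem}

\begin{proof}
(i) In a nonzero combination $\sum a_\mu\ch W(\mu)$, choose a maximal $\mu$ with $a_\mu\ne0$. The coefficient of $e(\ol\mu)$ in the image is $a_\mu$.

(ii) Proposition~\ref{prop:Naoi}(iii) gives a unitriangular relation between the characters of $W(\mu)$ and of $\D(1,\mu)$ for $\mu\in\Gamma_\gl$. Inverting it proves the first assertion. The second follows from Proposition~\ref{prop:Naoi}(ii), since
\[
(\mu-Q_+)\cap(\gl-Q_+^{\sh})=\mu-Q_+^{\sh}.
\]

(iii) Every dominant $m'\le m$ has weight in $\Gamma_\gl$. Now apply \eqref{eq:inverse} and \eqref{eq:standard}.
\end{proof}

\begin{proof}[Proof of Theorem B]
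Put $\gl=\wt m$.

(i) By Proposition~\ref{prop:quantum}(ii), truncation sends $[M(m)]$ to $[M^{\sh}(\ol m)]$. Each composition factor $L(m')$ has weight in $\Gamma_\gl$, so it is sent to $L^{\sh}(\ol{m'})$. The monomials $\ol{A_{i,p}}$ with $i\le s$ are multiplicatively independent. Hence $m'$ is determined by $\ol{m'}$, and (i) follows.

(ii) Put $V=\cL(m)$ and $X=V^{[\gl]}$. By Lemma~\ref{lem:trunc}, $X\cong\cL^{\sh}(\ol m)$. A filtration of $V$ by modules $\D(1,\mu)$ truncates to a filtration of $X$. Its nonzero terms are the modules $\D^{\sh}(r,\ol\mu)$ with $\mu\in\Gamma_\gl$.

Conversely, suppose that
\[
0=X_0\subset\dots\subset X_k=X,\qquad X_j/X_{j-1}\cong\D^{\sh}(r,\nu_j).
\]
We induce this filtration in the way that \cite[Proposition 4.18]{N12} does for Weyl modules. Let $\fh'$ be the orthogonal complement of $\fh^{\sh}$ in $\fh$. Then $\fh'[t]$ commutes with $\fg^{\sh}[t]$. Since $X=U(\fg^{\sh}[t])v$, the space $\fh'$ acts on $X$ through $\gl$, and $\fh'\otimes t\C[t]$ annihilates $X$. For a positive root $\gamma\notin\Delta_+^{\sh}$, the space $e_\gamma\otimes\C[t]$ also annihilates $X$, because the weights of $V$ lie in $\gl-Q_+$.

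Choose a weight vector $x_j\in X_j$ lifting the generator of $X_j/X_{j-1}$. Its weight $\mu_j$ lies in $\gl-Q_+^{\sh}$ and restricts to $\nu_j$. Subtracting short simple roots does not decrease the coefficients at the long nodes, so $\mu_j\in\Gamma_\gl$.

Put $V_j=U(\fg[t])X_j$. Then $V_k=V$, and $V_j/V_{j-1}$ is generated by the image of $x_j$. By the preceding remarks and the relations of $\D^{\sh}(r,\nu_j)$, this image satisfies (D1), (D2) and (D4) for the weight $\mu_j$. It satisfies (D3) because $V$ is finite-dimensional. Proposition~\ref{prop:Naoi}(i) gives surjections
\begin{equation}\label{eq:surj}
\D(1,\mu_j)\twoheadrightarrow V_j/V_{j-1}.
\end{equation}

By Lemma~\ref{lem:span}, both $\ch V$ and $\sum_j\ch\D(1,\mu_j)$ belong to $E_\gl$, and $\pi_\gl$ sends both to $\ch X$. They are therefore equal. Hence all the maps \eqref{eq:surj} are isomorphisms. The multiplicities in any filtration by Demazure modules of a fixed level are determined by the character, which completes the proof.
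\end{proof}

\section{The monomials $m_\gl$}\label{sec:typeA}

\subsection{Construction}

Let $\gl=\sum_i\gl_i\varpi_i\in P_+$. For $i\le s$ write $\gl_i=rk_i+\varepsilon_i$ with $0\le\varepsilon_i<r$, and put $\varepsilon=\sum_{i\le s}\varepsilon_i\varpi_i$. For $i\le s$ set
\[
K_i=Y_{i,-r+1}Y_{i,-r+3}\cdots Y_{i,r-1}.
\]
We define a monomial $b_0$ of weight $\varepsilon$ as follows.

If $r=3$, let $b_0$ be $1$, $Y_{1,0}$ or $Y_{1,-1}Y_{1,1}$, according as $\varepsilon_1$ is $0$, $1$ or $2$.

If $r=2$, let $i_1<\dots<i_k$ be the short nodes with $\varepsilon_i=1$. Put
\begin{equation}\label{eq:p}
\sigma_j=(-1)^{k-j+1},\qquad
p_j=\sigma_j+\sum_{l=j}^{k-1}\sigma_l(i_{l+1}-i_l),\qquad
b_0=\prod_{j=1}^kY_{i_j,p_j}.
\end{equation}
Then
\begin{equation}\label{eq:alternate}
p_j-p_{j+1}=\sigma_j(i_{j+1}-i_j+2),\qquad |p_j|\le1+i_k-i_j\le h_{i_j}.
\end{equation}

The \emph{blocks} of $\gl$ are:
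\begin{itemize}
\item $b_0$, if $b_0\ne1$;
\item $k_i$ copies of $K_i$ for each $i\le s$;
\item $\gl_i$ copies of $Y_{i,0}$ for each $i>s$.
\end{itemize}
Every block is narrow. Assign an integer $c_b$ to each block $b$, with any two of these integers at distance at least $N(\gl)$, and put
\[
m_\gl=\prod_b b[c_b].
\]
We choose $N(\gl)$ so large that the following conditions hold.
\begin{enumerate}
\item[(S1)] Lemma~\ref{lem:spread} applies to the blocks. In particular $m_\gl$ is short.
\item[(S2)] The products $\bigotimes_bL(b[c_b])$ and $\bigotimes_bL^{\sh}(\ol b[c_b])$ are simple.
\item[(S3)] Variables $Y_{i,p}$ and $Y_{j,p'}$ from different shifted blocks satisfy $|p-p'|>s+1$.
\end{enumerate}
Condition (S2) can be met by Proposition~\ref{prop:quantum}(iii). The results below hold for every such choice of the $c_b$.

\subsection{Restriction to the short roots}

For $i,j\le s$ and $p<p'$, call $Y_{i,p}$ and $Y_{j,p'}$ \emph{resonant} if
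\[
p'-p=|i-j|+2u\quad\text{for some integer } 1\le u\le\min\{i,j,s+1-i,s+1-j\}.
\]
This implies $p'-p\le s+1$. We use the following results for $\fg^{\sh}=\fsl_{s+1}$.

\begin{Prop}\label{prop:A}
{\normalfont(i) (\cite{AK,C02})} A tensor product of fundamental modules is simple if no two of their variables are resonant. More generally, order the factors so that in each resonant pair the smaller parameter comes first. Then the product of the highest weight vectors generates a simple submodule, either for this order or for its reverse. Which of the two it is depends only on the convention for the coproduct.

{\normalfont(ii) (\cite{CSVW,FL06})} In the notation above there is an isomorphism of $\fg^{\sh}$-modules
\[
\D^{\sh}(r,\ol\gl)\cong\D^{\sh}(r,\ol\varepsilon)\otimes\bigotimes_{i\le s}V^{\sh}(r\ol{\varpi_i})^{\otimes k_i}.
\]

{\normalfont(iii)} The module $L^{\sh}(K_i)$ is prime and has the character of $V^{\sh}(r\ol{\varpi_i})$. If $b_0\ne1$, then $L^{\sh}(b_0)$ is prime and has the character of $\D^{\sh}(r,\ol\varepsilon)$.
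\end{Prop}

In (iii), the modules $L^{\sh}(K_i)$ are evaluation modules, and so is $L^{\sh}(b_0)$ when $r=3$. For $r=2$, the assertion about $b_0$ is proved in \cite{BCM} for every monomial with alternating differences as in \eqref{eq:alternate}.

The next proposition says that the realization in \cite{BCM} remains valid for our widely spaced parameters, and also covers $r=3$. The idea of mapping a graded limit to a tensor product of level one modules is taken from \cite{M,N13,BCM}.

\begin{Prop}\label{prop:restriction}
We have $\cL^{\sh}(\ol{m_\gl})\cong\D^{\sh}(r,\ol\gl)$.
\end{Prop}

\begin{proof}
By (S2) and Proposition~\ref{prop:A}(ii),(iii), the two sides have the same dimension. It suffices to construct a surjection from the left side to the right side.

Divide the variables of $\ol{m_\gl}$ into classes $1,\dots,r$. In each copy of $K_i$, the variable with the $a$-th smallest parameter goes into class $a$. Use the same rule for $b_0$ when $r=3$. When $r=2$, put $Y_{i_j,p_j}$ in class $1$ if $\sigma_j=-1$, and in class $2$ if $\sigma_j=1$. Let $m^{(a)}$ be the product of the variables in class $a$, and let $\nu_a$ be its weight.

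We claim that in every resonant pair, the variable with the smaller parameter has the smaller class. By (S3), the two variables lie in one block. The claim is clear for $K_i$, and for $b_0$ when $r=3$. For $r=2$, formula \eqref{eq:p} gives
\[
|(p_j-\sigma_j)-(p_l-\sigma_l)|\le|i_j-i_l|.
\]
Thus $p_j-p_l\ge|i_j-i_l|+2$ forces $\sigma_j=1$ and $\sigma_l=-1$. This proves the claim.

By Proposition~\ref{prop:A}(i), each $M^{\sh}(m^{(a)})$ is simple. Its graded limit is a quotient of $W^{\sh}(\nu_a)$ of the same dimension, so it is $\D^{\sh}(1,\nu_a)$. The same proposition shows that, in a suitable order, the highest weight vector of $\bigotimes_aL^{\sh}(m^{(a)})$ generates $L^{\sh}(\ol{m_\gl})$. Proposition~\ref{prop:limit}(ii) gives a surjection
\begin{equation}\label{eq:diagonal}
\cL^{\sh}(\ol{m_\gl})\twoheadrightarrow
U(\fg^{\sh}[t])(v_1\otimes\dots\otimes v_r)\subset\bigotimes_{a=1}^r\D^{\sh}(1,\nu_a).
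\end{equation}

It remains to identify the image. We have
\begin{equation}\label{eq:balanced}
|\langle\nu_a-\nu_b,\gamma^\vee\rangle|\le1\qquad(\gamma\in\Delta_+^{\sh},\ 1\le a,b\le r).
\end{equation}
For $r=3$ this holds because each $\nu_a$ is $k_1\ol{\varpi_1}$ or $(k_1+1)\ol{\varpi_1}$. For $r=2$ we have $\nu_2-\nu_1=\sum_j\sigma_j\ol{\varpi_{i_j}}$, and its pairing with $\gamma^\vee$ is a sum of consecutive alternating signs.

Work now with the affine algebra and the Weyl group of $\fg^{\sh}$. Let $u_a$ be the extremal vector generating $\D^{\sh}(1,\nu_a)$. Its affine weight $\xi_a$ is congruent to $\Lambda_0+w_0\nu_a$ modulo $\Z\delta$. By \eqref{eq:balanced}, no real coroot is positive on one $\xi_a$ and negative on another.

Choose an affine Weyl group element $w$ such that $w^{-1}\sum_a\xi_a$ is dominant. Then every $\Lambda^{(a)}=w^{-1}\xi_a$ is dominant. Consequently $u_1\otimes\dots\otimes u_r$ is an extremal vector in the Cartan component, of highest weight $\sum_a\Lambda^{(a)}$, of the tensor product of the corresponding integrable modules. Its weight is $r\Lambda_0+w_0\ol\gl$ modulo $\Z\delta$, so it generates $\D^{\sh}(r,\ol\gl)$.

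Finally, $u_1\otimes\dots\otimes u_r$ is a lowest weight vector of the simple $\fg^{\sh}$-module generated by $v_1\otimes\dots\otimes v_r$. Hence the image in \eqref{eq:diagonal} is $\D^{\sh}(r,\ol\gl)$.
\end{proof}

\section{Main theorems and corollaries}\label{sec:main}

We recall the following result for $\fsl_2$ \cite{CP91}. A \emph{string} is a monomial $Y_pY_{p+2}\cdots Y_{p+2k-2}$, of length $k$. A dominant monomial factors uniquely into strings in general position, meaning that the union of two of them is never a string longer than both. The simple module is the tensor product of the modules attached to these strings, and a string of length $k$ gives dimension $k+1$.

\begin{proof}[Proof of Theorem A]
(i) The monomial $m_\gl$ is short by (S1). Apply Theorem B(ii) to the filtration with one term given by Proposition~\ref{prop:restriction}.

(ii) For $\ell\ge2$ the weight $\ell\Lambda_0+\theta$ is dominant, so $\D(\ell,\theta)$ is the adjoint module $V(\theta)$. On the other hand, $\D(1,\theta)$ contains both $V(\theta)$ and the highest weight line of the basic representation. Thus
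\[
\dim\D(1,\theta)>\dim V(\theta).
\]
Suppose that $\cL(m)\cong V(\theta)$. Then $\wt m=\theta$.

If $\theta$ is a fundamental weight, then $\dim L(m)=\dim W(\theta)\ge\dim\D(1,\theta)$, a contradiction.

Otherwise $\fg$ is of type $C_n$ with $n\ge2$, and $\theta=2\varpi_1$. Write $m=Y_{1,a}Y_{1,b}$. The weight $\theta-\alpha_1$ has multiplicity one in $V(\theta)$. Restricting to the node $1$, we see that $|a-b|=2$. Hence $m$ is a shift of $K_1$, which is the only block of $\theta$. Part (i) gives $\cL(m)\cong\D(1,\theta)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary A]
The factorization is (S2). Fundamental modules are prime, so consider a block $b$ equal to $K_i$ or $b_0$. If $L(b)\cong L(m')\otimes L(m'')$, then $b=m'm''$. In particular $m'$ and $m''$ involve only short nodes. Truncation gives
\[
[L^{\sh}(b)]=[L^{\sh}(m')]\,[L^{\sh}(m'')].
\]
Since $L^{\sh}(b)$ is prime by Proposition~\ref{prop:A}(iii), either $m'$ or $m''$ equals $1$.
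\end{proof}

\begin{proof}[Proof of Theorem C]
\emph{Type $B_n$.} Here $s=1$, $r=2$ and every $h_i$ equals $1$. Take $m=m_\gl$, with the shifts at mutual distance at least $N(\mu)$ for all $\mu\in\Gamma_\gl$.

By Lemma~\ref{lem:narrow}, only the pair $(1,0)$ can be used below a block. So the only dominant monomial strictly below a block is
\[
K_1A_{1,0}^{-1}=Y_{2,0}.
\]
By Lemma~\ref{lem:spread}, the highest monomial of a composition factor of $M(m)$ is obtained by replacing some blocks $K_1$ with $Y_{2,0}$. The result is a monomial $m_\mu$ with $\mu\in\Gamma_\gl$. Its graded limit is $\D(1,\mu)$ by Theorem A.

\smallskip
For the other types, suppose that $m$ has the property in the theorem. Truncate a composition series of $M(m)$, and use Propositions~\ref{prop:quantum}(ii) and~\ref{prop:Naoi}(ii). We obtain
\begin{equation}\label{eq:necessary}
\ch L^{\sh}(m')=\ch\D^{\sh}(r,\wt m')
\end{equation}
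for every composition factor $L^{\sh}(m')$ of $M^{\sh}(\ol m)$. We show that this is impossible for a suitable $\gl$.

\smallskip
\emph{Types $C_n$ with $n\ge3$, and $F_4$.} Here $r=2$ and $s\ge2$. Take $\gl=3\varpi_1$. By Proposition~\ref{prop:A}(ii), the module $\D^{\sh}(2,\ol\gl)$ has the character of $V^{\sh}(2\ol{\varpi_1})\otimes V^{\sh}(\ol{\varpi_1})$. By \eqref{eq:necessary}, the truncation of $L^{\sh}(\ol m)$ to the node $1$ therefore has dimension $6$. Its strings have lengths $2$ and $1$. After a shift,
\[
m=Y_{1,-1}Y_{1,1}Y_{1,c},\qquad c\ne\pm3.
\]
The module $L^{\sh}(Y_{2,0})$ is a composition factor of $M^{\sh}(Y_{1,-1}Y_{1,1})$. Hence $L^{\sh}(Y_{2,0}Y_{1,c})$ is a composition factor of $M^{\sh}(\ol m)$. The variables $Y_{2,0}$ and $Y_{1,c}$ are not resonant, so this factor has the character of $V^{\sh}(\ol{\varpi_1})\otimes V^{\sh}(\ol{\varpi_2})$.

However, $2\Lambda_0+\ol{\varpi_1}+\ol{\varpi_2}$ is dominant. Thus $\D^{\sh}(2,\ol{\varpi_1}+\ol{\varpi_2})$ is the simple module $V^{\sh}(\ol{\varpi_1}+\ol{\varpi_2})$, which is strictly smaller. This contradicts \eqref{eq:necessary}.

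\smallskip
\emph{Type $G_2$.} Here $\fg^{\sh}=\fsl_2$ and $r=3$. Take $\gl=5\varpi_1$, and omit the node from the notation. By Proposition~\ref{prop:A}(ii), $\dim\D^{\sh}(3,\ol\gl)=12$. The only partition $(k_j)$ of $5$ with $\prod_j(k_j+1)=12$ is $(3,2)$. After a shift, therefore,
\[
\ol m=Y_{-2}Y_0Y_2\cdot Y_{c-1}Y_{c+1}.
\]
Both $L^{\sh}(Y_2)$ and $L^{\sh}(Y_{-2})$ are composition factors of $M^{\sh}(Y_{-2}Y_0Y_2)$. Hence
\[
L^{\sh}(Y_2Y_{c-1}Y_{c+1})\quad\text{and}\quad L^{\sh}(Y_{-2}Y_{c-1}Y_{c+1})
\]
are composition factors of $M^{\sh}(\ol m)$. By \eqref{eq:necessary} each has dimension $4$, so both monomials are strings. The first requires $c\in\{-1,5\}$, and the second requires $c\in\{1,-5\}$. This is a contradiction.
\end{proof}

\end{document}
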